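\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\com}{com}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{cok}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\stmod}{\underline{\mathrm{mod}}\,}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
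\newcommand{\ck}{\mathcal K}
\newcommand{\cv}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Desingularizations in wild type]{Desingularizations of quiver Grassmannians\\ in wild type via complete collineations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We desingularize, in any characteristic, the quiver Grassmannians and orbit closures of all modules without regular summands over iterated tilted algebras of arbitrary acyclic type and over their repetitive algebras. We do the same for all module varieties of these algebras, and for the quiver Grassmannians of any sum of two rigid quiver representations. This extends the Dynkin case, due to Keller--Scherotzke, to wild type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

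Let $k$ be an algebraically closed field. The submodules of dimension vector $d$ of a finite-dimensional module $M$ are the points of a projective scheme, the quiver Grassmannian $\Gr_d(M)$. These schemes enter the theory of cluster algebras through the formula of Caldero--Chapoton \cite{CC}, and they include the degenerate flag varieties \cite{CFR12}. Reineke \cite{Reineke13} proved that all projective varieties occur among them, and Ringel \cite{Ringel} proved that any one connected wild acyclic quiver suffices for this. One would therefore like to know for which modules representation theory provides a desingularization. Here a \emph{desingularization} of a scheme $Y$ is a projective surjection from a smooth scheme onto $Y_{\mathrm{red}}$ which restricts to an isomorphism between dense open subsets.

Cerulli Irelli--Feigin--Reineke \cite{CFR13} treated the representations of Dynkin quivers. Keller--Scherotzke \cite{KS} used graded quiver varieties to treat the modules over the repetitive algebra of an iterated tilted algebra of Dynkin type. Crawley-Boevey--Sauter \cite{CBS} then covered the representation-finite algebras, and Pressland--Sauter \cite{PS} the modules which generate, or cogenerate, only finitely many indecomposables. For orbit closures, see also Reineke \cite{Reineke03} and Zwara \cite{Zwara}. In each of these cases, $M$ has only finitely many submodules or only finitely many quotients up to isomorphism. For a non Dynkin quiver, this already fails for the sum of a projective and an injective representation.

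In this article, we remove the Dynkin hypothesis from the result of \cite{KS}. Let $Q$ be any connected acyclic quiver. Let $B$ be a basic finite-dimensional algebra derived equivalent to $kQ$, for example an iterated tilted algebra of type $Q$, and let $\wh B$ be its repetitive algebra. By \cite{Happel}, the stable category $\stmod\wh B$ is equivalent to $\cd^b(kQ)$. We call a $\wh B$-module \emph{transjective} if its image in $\cd^b(kQ)$ has no regular summand, i.e.\ is a sum of shifts of preprojective and preinjective representations. This means that its non projective summands lie in stable Auslander--Reiten components with finitely many $\tau$-orbits, so the choice of the equivalence plays no role. In Dynkin type, all modules are transjective.

\begin{theorem}[section~\ref{ss:proof}]\label{thm:main}
Let $M$ be a transjective $\wh B$-module. The following admit desingularizations:
\begin{itemize}
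\item[a)] each quiver Grassmannian $\Gr_d(M)$;
\item[b)] each module variety of $\wh B$;
\item[c)] the orbit closure of $M$.
\end{itemize}
\end{theorem}

The $B$-modules are the $\wh B$-modules concentrated in degree $0$, so the theorem also holds with $B$ in place of $\wh B$. Part b) involves no hypothesis on the modules. For path algebras, we can allow regular summands as well. A representation is \emph{rigid} if it has no self-extensions.

\begin{theorem}[section~\ref{ss:two}]\label{thm:two}
Let $M'$ and $M''$ be representations of $Q$, each of which is rigid or preprojective or preinjective. Then each quiver Grassmannian of $M'\oplus M''$ admits a desingularization.
\end{theorem}

Here $M'$ and $M''$ may be decomposable and may have extensions in both directions. In particular, the theorem covers the degenerate flag varieties $\Gr_{\dimv P}(P\oplus I)$, with $P$ projective and $I$ injective, of all acyclic quivers.

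The maps are explicit: they are assembled from Grassmannians, vector bundles and blow-ups of ideals of minors of generic matrices. In characteristic zero, where existence follows from Hironaka's theorem, the construction is what is new. In positive characteristic, it also provides the existence. By Ringel's theorem, part a) of Theorem~\ref{thm:main} for \emph{all} representations of one wild quiver would amount to desingularizing all projective varieties over $k$. We do not claim that our hypotheses are the weakest tractable ones. In particular, we leave open the sums of a preprojective, a rigid regular and a preinjective representation.

The proofs rest on the following statement, in which $\rep(V)$ is the affine space of representations of $Q$ on a graded vector space $V$.

\begin{theorem}[Theorem~\ref{thm:flat}]
Let $M$ be the sum of a preprojective and a preinjective representation. Then $\rep(V)$ is a finite union of smooth locally closed subvarieties $S$ such that the spaces $\Hom(U,M)$, $U\in S$, form a vector bundle which extends to a subbundle of the trivial bundle with fibre $\Hom_k(V,M)$ over a desingularization of $\overline S$.
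\end{theorem}

To prove it, we equip $U$ with a chain of morphisms $U\to U_1\to\cdots\to U_r$ whose terms lie in smaller and smaller torsion-free classes. This is in the spirit of Langton's semistable reduction \cite{Langton}. The space of morphisms at each step is singular, and we resolve it using complete collineations. The main point is that, for a split torsion pair, the resolved space is smooth \emph{over the space of targets}. The steps can therefore be composed. No classification of the submodules of $M$ is needed.

Section~\ref{s:complete} introduces complete morphisms of representations and proves the smoothness criterion. Section~\ref{s:path} deals with path algebras. In section~\ref{s:rep}, we pass first to varieties of complexes and then to repetitive algebras. Section~\ref{s:example} works out the degenerate flag variety of a generalized Kronecker quiver.

\section{Complete morphisms}\label{s:complete}

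\subsection{Resolving covers}
Schemes are of finite type over $k$, points are closed, and algebraic groups are linear and connected. Let a group $G$ act on a scheme $Y$. A \emph{resolving cover} of $Y$ is an equivariant projective morphism $\pi:\wt Y\to Y$ with $\wt Y$ smooth, together with a $G$-stable dense open subset $Y^\circ\subset\wt Y$, such that $\pi(Y^\circ)=Y$ and $\pi$ restricts to an immersion on each connected component of $Y^\circ$. If all these conditions except density hold, we tacitly discard the components of $\wt Y$ which do not meet $Y^\circ$.

Let $L$ be a representation of $G$. A \emph{linear family} over $Y$ is a $G$-stable closed subscheme $\ch\subset Y\times L$ defined by equations which are linear on $L$. A resolving cover is \emph{adapted to $\ch$} if there is a subbundle $\cv\subset\wt Y\times L$ with
\[
\cv_z=\ch_{\pi(z)}\quad\text{for all } z\in Y^\circ .
\]
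By density, $\cv$ is then unique and $G$-stable, and we have $\cv_z\subset\ch_{\pi(z)}$ for all $z\in\wt Y$. Products of adapted covers are adapted to the product family.

\begin{lemma}\label{lem:covers}
Let $\pi:\wt Y\to Y$ be a resolving cover.
\begin{itemize}
\item[a)] Each component of $\wt Y$ is a desingularization of its image, and a suitable union of components is a desingularization of $Y$.
\item[b)] If $\pi$ is adapted to $\ch$, then $\cv\to\ch$ is a resolving cover.
\item[c)] Let $Y'\to Y$ be equivariant along a homomorphism $G'\to G$. If the induced map $G\times Y'\to Y$ is smooth, then $Y'\times_Y\wt Y\to Y'$ is a resolving cover. This applies in particular if $Y'\to Y$ is smooth.
\end{itemize}
\end{lemma}

\begin{proof}
a) The first claim holds because $\pi$ is projective and is an immersion on a dense open subset of the component. The images of the components of $Y^\circ$ are finitely many irreducible locally closed sets covering $Y$. So each irreducible component of $Y$ is the closure of one of them, and we select one for each.

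b) The map $\cv\to Y\times L$ is projective, and it factors through $\ch$ since $\cv$ is reduced. We take the restriction of $\cv$ to $Y^\circ$ as the open subset.

c) The action of $G$ on $\wt Y$ gives an isomorphism
\[
G\times(Y'\times_Y\wt Y)\cong(G\times Y')\times_Y\wt Y,
\]
and the right hand side is smooth over $\wt Y$. Thus $Y'\times_Y\wt Y$ is smooth, and the preimage of $Y^\circ$ is dense in it. The other conditions are stable under base change.
\end{proof}

We will also use descent in the following form. Let $Y\to Y_1$ be a Zariski locally trivial principal bundle under a group $G_1$, and let $Z\to Y$ be a projective $G_1$-equivariant morphism with $Z$ smooth. Then $Z$ is the pullback of a smooth scheme $Z/G_1$ over $Y_1$, as one sees using local sections. This scheme is projective over $Y_1$, because a power of a relatively ample line bundle on $Z$ is $G_1$-linearizable \cite{Brion}. Commuting group actions, stable open subsets and immersions descend. So do the stable subbundles of $Z\times L$, if $G_1$ acts trivially on $L$. In particular, resolving covers descend.

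\subsection{Representations}\label{ss:notation}
Fix a connected acyclic quiver $Q$ and put $A=kQ$ and $D=\Hom_k(?,k)$. For finite-dimensional $Q_0$-graded spaces $V$ and $W$, let
\[
L(V,W)=\bigoplus_{i\in Q_0}\Hom_k(V_i,W_i),\qquad
E(V,W)=\bigoplus_{\alpha:i\to j}\Hom_k(V_i,W_j).
\]
The group $\GL(V)$ of graded automorphisms acts on $\rep(V)=E(V,V)$. We use the same letter for a point of $\rep(V)$ and for the representation it defines. For $x\in\rep(V)$ and $y\in\rep(W)$, the map $f\mapsto fx-yf$ fits into the standard exact sequence
\begin{equation}\label{eq:ringel}
0\to\Hom(x,y)\to L(V,W)\to E(V,W)\to\Ext^1(x,y)\to0.
\end{equation}
Hence the spaces $\Hom(x,y)$ form a vector bundle over the open set where $\Ext^1(x,y)=0$. Its rank is given by the Euler form $\langle\dimv V,\dimv W\rangle$.

For a representation $M$, we have the linear family
\[
\ch(V,M)=\{(x,\varphi)\mid x\in\rep(V),\ \varphi\in\Hom(x,M)\}.
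\]
Its open subscheme where $\varphi$ is injective is the frame bundle of the tautological submodule on $\Gr_d(M)$, where $d=\dimv V$. By descent and Lemma~\ref{lem:covers}~a), \emph{a resolving cover of $\ch(V,M)$ yields a desingularization of $\Gr_d(M)$}. The same holds for modules over a quiver with relations.

\subsection{Complete collineations}
Suppose that $\dim V_i\ge\dim W_i$ for all $i$, and let $m$ be the total dimension of $W$. We view $f\in L(V,W)$ as one block diagonal matrix and write $I_r$ for the ideal of its minors of size $r$. Let $\wt L$ be the blow-up of $L(V,W)$ along $I_1I_2\cdots I_m$. It carries an action of $\GL(V)\times\GL(W)$ and contains the set of surjections as a dense open subset. For $m>0$, let $\wt\PP$ be the blow-up of the space of lines $\PP(L(V,W))$ along the same ideal. For a single vertex, $\wt\PP$ is the classical space of complete collineations, cf.\ \cite{Vainsencher} \cite{Kausz}. The classical local description carries over.

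\begin{lemma}\label{lem:diagonal}
The variety $\wt L$ is smooth. Locally on $\wt L$, there are homogeneous bases $(v_a)$ and $(w_a)$ of the trivial bundles with fibres $V$ and $W$, and non zero regular functions $\delta_1\mid\delta_2\mid\cdots\mid\delta_m$, such that
\[
f(v_a)=\delta_aw_a\ \text{ for } a\le m,\qquad f(v_a)=0\ \text{ for } a>m.
\]
The same holds on $\wt\PP$, with $f$ a local generator of the tautological line bundle.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. First blow up the ideal $I_1$ of the origin. In a standard chart, we have $f=tf'$, where one entry of $f'$ equals $1$. Row and column operations inside the block of this entry transform $f'$ into $1\oplus f_1$. Here $f_1\in L(V',W')$, where $V'$ and $W'$ are obtained by removing one basis vector at the same vertex. The function $t$, the coefficients of these operations and the entries of $f_1$ are coordinates on the chart. Since $I_r(f)=t^rI_{r-1}(f_1)$, the preimage of the chart in $\wt L$ is the product of an affine space with the variety $\wt L$ of the pair $(V',W')$. The claim follows. For $\wt\PP$, we use the same charts with $t=1$.
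\end{proof}

Let $\mor(V,W)$ be the scheme of triples $(x,f,y)$ in $\rep(V)\times L(V,W)\times\rep(W)$ with $fx=yf$. Over the set of surjections $f$, it is a vector bundle.

\begin{proposition}\label{prop:complete}
\begin{itemize}
\item[a)] This bundle extends to an equivariant subbundle
\[
\ce\subset\wt L\times\rep(V)\times\rep(W).
\]
The variety $\ce$ is smooth. The map $\ce\to\mor(V,W)$ is projective, and it is an isomorphism over the locus where $f$ is surjective.
\item[b)] The projection $\ce\to\rep(W)$ is smooth at each point whose image $(x,f,y)$ satisfies $\Ext^1(y,\cok f)=0$.
\end{itemize}
\end{proposition}

We call the points of $\ce$ \emph{complete morphisms}. The bundle $\ce$ is analogous to the family of limits of the diagonal subalgebra over a wonderful group compactification \cite{DP}.

\begin{proof}
a) In the bases of Lemma~\ref{lem:diagonal}, and for each arrow, the condition $fx=yf$ says that $\delta_bx_{ba}=y_{ba}\delta_a$ for $a,b\le m$ and that $\delta_bx_{ba}=0$ for $b\le m<a$. Where $f$ is surjective, this is equivalent to
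\begin{equation}\label{eq:E}
\begin{aligned}
x_{ba}&=(\delta_a/\delta_b)\,y_{ba}&&\text{for } b\le a\le m,\\
y_{ba}&=(\delta_b/\delta_a)\,x_{ba}&&\text{for } a<b\le m,\\
x_{ba}&=0&&\text{for } b\le m<a.
\end{aligned}
\end{equation}
These equations express some of the coordinates in terms of the others, with regular coefficients. So they define a subbundle on the whole chart. By density, these subbundles glue to an equivariant one. The remaining claims follow because $\wt L$ is smooth and projective over $L(V,W)$.

b) Source and target are smooth, so it suffices to show that the differential is surjective. For $h\in E(W,V)$, we have $f(hf)=(fh)f$. Thus the pair $(hf,fh)$ lies in the fibre of $\ce$ at each surjection and hence at each point of $\wt L$. It follows that the image of the differential contains $E(W,\im f)$. By equivariance under $\GL(W)$, it also contains all $\xi y-y\xi$ with $\xi\in L(W,W)$. The quotient of $E(W,W)$ by these two subspaces is the cokernel of the map
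\[
L(W,\cok f)\to E(W,\cok f)
\]
of (\ref{eq:ringel}), which is $\Ext^1(y,\cok f)$.
\end{proof}

\section{Quiver Grassmannians over path algebras}\label{s:path}

\subsection{Hulls}
Let $T$ be a rigid representation and $\Sub T$ the class of subrepresentations of the powers of $T$. Since $A$ is hereditary, we have $\Ext^1(N,T)=0$ for all $N\in\Sub T$. A \emph{$T$-hull} is a morphism $f:U\to N$ such that
\[
N\in\Sub T\quad\text{and}\quad\Hom(\cok f,T)=0.
\]
For each $M\in\Sub T$, it induces an injection $\Hom(N,M)\to\Hom(U,M)$. The quotient map from $U$ onto the image of the evaluation $U\to D\Hom(U,T)\otimes T$ is a $T$-hull, which we call \emph{canonical}. For the canonical hull, these injections are bijective.

On the open subset of $\rep(W)$ where $\Ext^1(y,T)=0$, the spaces $\Hom(y,T)$ form a bundle of rank $h=\langle\dimv W,\dimv T\rangle$. Over this set, a triple $(x,f,y)$ is a $T$-hull iff the two bundle maps
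\[
W\to D\Hom(y,T)\otimes T\quad\text{and}\quad f^*:\Hom(y,T)\to L(V,T)
\]
are injective at this point. So the $T$-hulls form an open subscheme $\hull(V,W)$ of $\mor(V,W)$.

\begin{lemma}\label{lem:hull}
The scheme $\hull(V,W)$ is a Zariski locally trivial principal $\GL(W)$-bundle over a scheme $\HH$ which is projective over $\rep(V)$. The canonical hulls form an open subscheme $\HH^\circ$ of $\HH$, and $\HH^\circ\to\rep(V)$ is an immersion.
\end{lemma}

\begin{proof}
Let $\HH$ be the scheme of triples $(x,K,N)$, where $x\in\rep(V)$, where $K\subset L(V,T)$ is an $h$-dimensional space of morphisms $x\to T$, and where $N\subset DK\otimes T$ is a subrepresentation of dimension vector $\dimv W$ containing the image of the evaluation $V\to DK\otimes T$. It is closed in the product of $\rep(V)$ with a tower of Grassmann bundles.

For such a triple, $N$ lies in $\Sub T$, so $\Hom(N,T)$ has dimension $h$. The composition $K\to\Hom(N,T)\to\Hom(x,T)$ is the inclusion. Hence the first map is bijective and the second is injective, and $x\to N$ is a $T$-hull. Conversely, given a $T$-hull $(x,f,y)$, we take $K=f^*\Hom(y,T)$ and let $N$ be the image of $W\to DK\otimes T$. Both constructions only involve fibrewise injective maps of vector bundles, so they work over any base scheme. They identify $\hull(V,W)$ with the frame bundle of $N$ over $\HH$.

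A hull is canonical iff $\dim\Hom(x,T)\le h$ and $V\to N$ is surjective. These conditions are open. They force both $K$ and $N$, so that the scheme-theoretic fibre of $\HH\to\rep(V)$ through a canonical hull is one reduced point. A proper morphism is a closed immersion over a neighbourhood of any point with such a fibre. This gives the last claim.
\end{proof}

\subsection{Chains of hulls}
We say that a rigid representation $T$ is \emph{splitting} if $\Ext^1(N,C)=0$ whenever $N\in\Sub T$ and $\Hom(C,T)=0$.

\begin{proposition}\label{prop:chain}
Let $T_1,\ldots,T_r$ be rigid. Suppose that, for each $s<r$, the representation $T_s$ is splitting and $T_{s+1}\in\Sub T_s$. If $M\in\add(T_1\oplus\cdots\oplus T_r)$, then each $\rep(V)$ has a resolving cover adapted to $\ch(V,M)$.
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=0$, we take the identity. Let $r\ge1$ and write $M=M_1\oplus M'$ with $M_1\in\add T_1$ and $M'\in\add(T_2\oplus\cdots\oplus T_r)$. Notice that $M\in\Sub T_1$.

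Fix $W$ with $\dimv W\le\dimv V$. Let $\wt Y'\to\rep(W)$ be the cover adapted to $\ch(W,M')$ given by the induction hypothesis, with open subset $Y'^\circ$ and bundle $\cv'$. Let $\ce^h\subset\ce$ be the open set of complete morphisms lying over $T_1$-hulls, and put
\[
Z=\ce^h\times_{\rep(W)}\wt Y'.
\]
If $r=1$, then $Z=\ce^h$ is smooth. If $r>1$, then $T_1$ is splitting, so $\ce^h\to\rep(W)$ is smooth by Proposition~\ref{prop:complete}~b). Then $Z$ is smooth over $\wt Y'$ and hence is again smooth. Moreover, $Z$ is projective over $\hull(V,W)$. By Lemma~\ref{lem:hull} and descent,
\[
\wt Y_W=Z/\GL(W)
\]
is a smooth $\GL(V)$-scheme which is projective over $\rep(V)$.

Let $Y_W^\circ$ be the open subset where the hull is canonical and the second component lies in $Y'^\circ$. Canonical hulls are surjective, so $\ce^h\to\hull(V,W)$ is an isomorphism over them. Hence each component of $Y_W^\circ$ is immersed in $\HH^\circ$ and thus in $\rep(V)$. Each representation has a canonical hull and $Y'^\circ$ maps onto $\rep(W)$. So the disjoint union of the $\wt Y_W$, over the finitely many possible vectors $\dimv W$, is a resolving cover.

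On $Z$, we have $\Ext^1(y,M_1)=0$. Therefore $\Hom(y,M_1)\oplus\cv'$ is a vector bundle whose fibres are subspaces of $\Hom(y,M)$. Since $M\in\Sub T_1$, composition with $f$ embeds each fibre into $L(V,M)$. We obtain a $\GL(W)$-stable subbundle of $Z\times L(V,M)$, which descends to $\wt Y_W$. At a point of $Y_W^\circ$, its fibre is $f^*\Hom(y,M)=\Hom(x,M)$.
\end{proof}

\begin{theorem}\label{thm:flat}
Let $M=M'\oplus I$, where $I$ is preinjective and $M'$ is preprojective or rigid. Then each $\rep(V)$ has a resolving cover adapted to $\ch(V,M)$.
\end{theorem}

\begin{proof}
Suppose first that $Q$ is not Dynkin. Let $T$ be one of the modules $\tau^pDA$ and $\tau^{-p}A$, where $p\ge0$. There is an autoequivalence $F$ of $\cd^b(A)$ with $FT=DA$. Thus $T$ is a cotilting module, so that $\Sub T$ consists of the $N$ with $\Ext^1(N,T)=0$. Moreover, we have $\RHom(N,T)\cong D(FN)$ for all $N$. If $N\in\Sub T$, it follows that $FN$ is a module. If $\Hom(C,T)=0$, it follows that $FC=C'[1]$ for a module $C'$. Hence
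\[
\Ext^1(N,C)=\Ext^2(FN,C')=0,
\]
and $T$ is splitting. Now consider the sequence
\[
DA,\ \tau DA,\ \ldots,\ \tau^pDA,\ \tau^{-p}A,\ \ldots,\ \tau^{-1}A,\ A.
\]
The groups $\Ext^1(\tau DA,DA)$, $\Ext^1(\tau^{-p}A,\tau^pDA)$ and $\Ext^1(A,\tau^{-1}A)$ vanish. So each term is cogenerated by the preceding one. If $M'$ is preprojective, we apply Proposition~\ref{prop:chain} to this sequence for large $p$. If $M'$ is rigid, we move its preinjective summands to $I$. Then $\Ext^1(M',\tau^pDA)=0$, and we apply the proposition to $DA,\ldots,\tau^pDA,M'$.

If $Q$ is Dynkin, number the indecomposables $X_1,\ldots,X_r$ so that $\Hom(X_i,X_j)=0$ for $i<j$ and $\Ext^1(X_j,X_i)=0$ for $i\le j$. Then $\add(X_s\oplus\cdots\oplus X_r)$ is the torsion-free class of a split torsion pair. It equals $\Sub T_s$, where $T_s$ is the sum of its indecomposable Ext-injectives \cite{Smalo}, and $X_s$ is one of these. The proposition applies to $T_1,\ldots,T_r$.
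\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}\label{ss:two}
Theorem~\ref{thm:flat}, Lemma~\ref{lem:covers}~b) and section~\ref{ss:notation} settle the cases where one summand is preinjective or both are preprojective. The sum of a rigid and a preprojective representation is handled by the duality $\Gr_d(M)\cong\Gr_{\dimv M-d}(DM)$. It remains to treat two rigid representations $M'$ and $M''$. Let $V'$ and $V''$ be their underlying spaces and $G=\GL(V')\times\GL(V'')$. Let $Y$ be the scheme of triples $(x',x'',U)$, where $x'\in\rep(V')$, $x''\in\rep(V'')$ and $U$ is a subrepresentation of $x'\oplus x''$ of dimension vector $d$.

A graded subspace $U\subset V'\oplus V''$ amounts to two flags $F_1'\subset F_2'\subset V'$ and $F_1''\subset F_2''\subset V''$ together with a graded isomorphism
\[
g:F_2'/F_1'\to F_2''/F_1''.
\]
The flags are given by the intersections and projections of $U$, and $U$ is the preimage of the graph of $g$ in $F_2'\oplus F_2''$. For fixed dimension vectors of the flags, these data form a smooth variety $O$ which is immersed in the Grassmannian of graded subspaces.

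We compactify $O$ as follows. Add to $Q$ a vertex $*$ without arrows and place the space $k$ at $*$ in both subquotients. Then $g\mapsto[g,1]$ embeds the set of isomorphisms as a dense open subset into the corresponding variety $\wt\PP$. Letting the flags vary, we obtain a smooth projective $G$-variety $\wt O\supset O$. By Lemma~\ref{lem:diagonal}, we can locally write $g(v_a)=(\delta_a/\delta_*)w_a$, where one of $\delta_a$ and $\delta_*$ divides the other. So the graph of $g$ is spanned by vectors
\[
v_a+(\delta_a/\delta_*)w_a\quad\text{or}\quad(\delta_*/\delta_a)v_a+w_a
\]
with regular coefficients, and the immersion of $O$ extends to a morphism on $\wt O$.

A pair $(x',x'')$ preserves $U\in O$ iff it preserves both flags and induces on the subquotients a pair intertwined by $g$. The pairs preserving the flags form a vector bundle which surjects onto the bundle of pairs of representations on the subquotients. Thus, by (\ref{eq:E}), the pairs preserving $U$ form a bundle over $O$ which extends to a subbundle of $\wt O\times\rep(V')\times\rep(V'')$. The total spaces of these subbundles form a resolving cover of $Y$.

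Since $M'$ and $M''$ are rigid, (\ref{eq:ringel}) shows that the orbit map $G\to\rep(V')\times\rep(V'')$ of the point $(M',M'')$ is smooth. Its base change to $Y$ is the map $G\times\Gr_d(M'\oplus M'')\to Y$. We conclude by parts c) and a) of Lemma~\ref{lem:covers}. \qed

\section{Quiver Grassmannians over repetitive algebras}\label{s:rep}

\subsection{Varieties of complexes}\label{ss:complexes}
Let $C=(C^j)_{j\in\mathbb Z}$ be a family of finite-dimensional projective $A$-modules, almost all zero. The group $G=\prod_j\Aut(C^j)$ acts on the affine scheme $\com(C)$ of differentials $\partial$ on $C$, cf.\ \cite{JSZ}. Let $X=(X^j)$ be a bounded complex with zero differential whose terms are sums of preprojective and preinjective representations. The morphisms of complexes $\psi:(C,\partial)\to X$ form a linear family $\ch(C,X)$ over $\com(C)$, with fibres
\[
\bigoplus_j\Hom(\cok\partial^{j-1},X^j)\subset\bigoplus_j\Hom(C^j,X^j).
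\]
For complexes of vector spaces, the following construction is related to the complete complexes of Kapranov--Routis \cite{KR}.

\begin{proposition}\label{prop:complexes}
The scheme $\com(C)$ has a resolving cover adapted to $\ch(C,X)$.
\end{proposition}

\begin{proof}
Fix dimension vectors $b^j$ such that the $\Gr_{b^j}(C^j)$ are non empty. Let $Y_b$ be the scheme of differentials $\partial$ together with submodules $N^j\in\Gr_{b^j}(C^j)$ such that
\[
\im\partial^{j-1}\subset N^j\subset\ker\partial^j.
\]
It is projective over $\com(C)$. Its open subscheme where $N^j=\im\partial^{j-1}$ for all $j$ is immersed in $\com(C)$, by the argument at the end of Lemma~\ref{lem:hull}. As $b$ varies, these open subschemes cover $\com(C)$. So it suffices to find a resolving cover of $Y_b$ adapted to the family with fibres $\bigoplus_j\Hom(C^j/N^j,X^j)$.

All submodules of $C^j$ of dimension vector $b^j$ are projective and hence isomorphic to one module $P^j$. Fix a graded space $W^j$ of dimension vector $\dimv C^j-b^j$. Let $F_j$ be the scheme of exact sequences
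\[
0\to P^j\xrightarrow{\ \iota^j\ }C^j\xrightarrow{\ p^j\ }y^j\to0,\qquad y^j\in\rep(W^j).
\]
The pairs $(y^j,p^j)$ form an open subset of a vector bundle over $\rep(W^j)$, since $C^j$ is projective. The scheme $F_j$ is open in the vector bundle with fibres $\Hom(P^j,\ker p^j)$ over this subset. Thus $F_j\to\rep(W^j)$ is smooth. On the other hand, $F_j$ is a principal bundle over $\Gr_{b^j}(C^j)$ under $\Aut(P^j)\times\GL(W^j)$. It is Zariski locally trivial, because it is open in the vector bundle with fibres $\Hom(P^j,N^j)\oplus L(C^j/N^j,W^j)$. Put $F=\prod_jF_j$. Writing $\partial^j=\iota^{j+1}q^jp^j$, we identify the pullback of $Y_b$ to $F$ with the linear family $Y_b'$ of all $(q^j)\in\bigoplus_j\Hom(y^j,P^{j+1})$.

By Theorem~\ref{thm:flat}, each $\rep(W^j)$ has a resolving cover adapted to $\ch(W^j,P^{j+1}\oplus X^j)$. We pull their product back to a cover $\wt F\to F$, using Lemma~\ref{lem:covers}~c). By density, the associated bundle is stable under the endomorphisms of the modules $P^{j+1}\oplus X^j$. In particular, it splits as $\cv_P\oplus\cv_X$. By Lemma~\ref{lem:covers}~b), the total space of $\cv_P$ is a resolving cover of $Y_b'$, equivariant under $G\times\prod_j(\Aut(P^j)\times\GL(W^j))$. Composition with the surjections $p^j$ turns the pullback of $\cv_X$ into a subbundle of $\cv_P\times\bigoplus_j\Hom(C^j,X^j)$. Descending along $Y_b'\to Y_b$, we obtain the required cover and bundle.
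\end{proof}

The vector group $\bigoplus_j\Hom(C^{j+1},X^j)$ of homotopies acts on $\ch(C,X)$ by $(\partial,\psi)\mapsto(\partial,\psi+h\partial)$. Let $G^+$ be its semidirect product with $G$. If $\cv$ is the bundle given by the proposition, then each $h\partial$ is a section of $\cv$, by density. Hence $\cv\to\ch(C,X)$ is a resolving cover for the action of $G^+$.

\subsection{Happel's equivalence in families}
Let $B$ be as in the introduction. We identify the $\wh B$-modules with the finite-dimensional $\mathbb Z$-graded modules over the trivial extension $B\oplus DB$. We need an exact functor
\[
\Phi:\mathrm{mod}\,\wh B\to\{\text{bounded complexes of projective $A$-modules}\}
\]
inducing an equivalence $\stmod\wh B\to\ck^b(\proj A)$. We follow the method of \cite[4.3]{Keller}.

Let $P_i$, $i\in Q_0$, be the indecomposable projective representations. Let $J_i$ be the non projective indecomposable $\wh B$-module which corresponds to $P_i$ under Happel's equivalence, and let $\mathbf P_i$ be its minimal complete projective resolution. An arrow $i\to j$ gives a morphism $P_j\to P_i$, which we lift to a morphism of complexes $\mathbf P_j\to\mathbf P_i$. For each $\wh B$-module $U$, the complexes $\Hom(\mathbf P_i,U)$ then form a complex of representations of $Q$, whose homology in degree $n$ at $i$ is $\underline{\Hom}(J_i,U[n])$. This complex is an exact functor of $U$. If $U$ is simple, its differential vanishes by minimality, so it is bounded. Hence it is bounded for all $U$. We replace each of its terms $N$ by the standard resolution
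\[
\bigoplus_{i\to j}P_j\otimes N_i\to\bigoplus_iP_i\otimes N_i
\]
and define $\Phi U$ to be the total complex. The functor $\Phi$ is exact and takes projective-injective modules to contractible complexes, so it induces a triangle functor. This functor takes $J_i$ to $P_i$ and is bijective on the spaces $\underline{\Hom}(J_i,J_l[n])$. Since the $J_i$ and the $P_i$ generate, it is an equivalence.

Let $R$ be a commutative local finite-dimensional $k$-algebra. Let $\cf_R$ be the exact category of finite-dimensional $\wh B\otimes R$-modules which are free over $R$. It is a Frobenius category whose projective-injective objects are the $P\otimes R$, where $P$ is a projective $\wh B$-module. The functor $\Phi$ takes $\cf_R$ to complexes of projective $A\otimes R$-modules and commutes with change of $R$.

\begin{lemma}\label{lem:families}
The functor $\Phi$ induces an equivalence $\underline{\cf}_R\to\ck^b(\proj(A\otimes R))$.
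\end{lemma}

\begin{proof}
On the objects $N\otimes R$ and their shifts, the morphism spaces on both sides are obtained from those over $k$ by tensoring with $R$. So the functor is fully faithful on these objects. They generate $\underline{\cf}_R$. Indeed, the grading filters each object of $\cf_R$ by $R$-free $B\otimes R$-modules. Each of these has a finite resolution by modules $N\otimes R$ with $N$ projective over $B$, since $B$ has finite global dimension. Thus the functor is fully faithful. Its image contains the generators $P_i\otimes R$.
\end{proof}

\subsection{Transversality}
Let $V$ be a finite-dimensional space graded by the vertices of $\wh B$, and let $\rep_{\wh B}(V)$ be the scheme of $\wh B$-module structures on $V$. The terms of $\Phi x$ depend only on $V$. So we can write $\Phi x=(C,\partial_x)$, and $x\mapsto\partial_x$ is a morphism $\rep_{\wh B}(V)\to\com(C)$, equivariant along the natural homomorphism $\GL(V)\to G$.

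Let $M$ be a transjective $\wh B$-module and $X$ the homology of $\Phi M$. Then $X$ is as in section~\ref{ss:complexes}. Since $A$ is hereditary, we can fix a quasi-isomorphism $u:\Phi M\to X$. Let $\ch_{\wh B}(V,M)$ be the scheme of pairs $(x,\varphi)$ with $\varphi\in\Hom(x,M)$. We map it to $\ch(C,X)$ by $(x,\varphi)\mapsto(\partial_x,u\,\Phi(\varphi))$.

\begin{proposition}\label{prop:smooth}
The induced morphisms
\[
G\times\rep_{\wh B}(V)\to\com(C)\quad\text{and}\quad G^+\times\ch_{\wh B}(V,M)\to\ch(C,X)
\]
are smooth.
\end{proposition}

\begin{proof}
The first morphism is the case $M=0$ of the second. We check the infinitesimal lifting criterion for a surjection $R'\to R$ of local finite-dimensional algebras whose kernel $\mathfrak a$ is killed by the maximal ideal. Since $G^+$ is smooth, we may assume that the given $R$-point of the source is $(1,U,\varphi)$. So we have a complex $C'$ over $R'$ lifting $\Phi U$ and a morphism $\psi':C'\to X\otimes R'$ lifting $u\,\Phi(\varphi)$.

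We first lift $U$. By Lemma~\ref{lem:families}, there are $N'\in\cf_{R'}$ and a homotopy equivalence $\Phi N'\to C'$. Its reduction to $R$ is homotopic to $\Phi(\alpha)$ for a stable isomorphism $\alpha:N'\otimes_{R'}R\to U$. After adding a projective to $N'$, we may assume that $\alpha$ is surjective. Its kernel is then stably zero, so it has the form $P\otimes R$ with $P$ projective. The inclusion of the kernel lifts to a map $P\otimes R'\to N'$, which is split injective over $R'$. Its cokernel $U'\in\cf_{R'}$ lifts $U$, and $N'\to U'$ is a stable isomorphism. We obtain a homotopy equivalence $g':\Phi U'\to C'$ whose reduction is homotopic to the identity. By lifting the homotopy, we arrange that the reduction equals the identity. Choose a homogeneous basis of $U'$ lifting that of $U$. Then $g'$ is an element of $G(R')$ reducing to $1$. After acting by $g'^{-1}$, we may assume that $C'=\Phi U'$.

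Next we lift $\varphi$. By Lemma~\ref{lem:families}, the morphism $\psi'$ is homotopic to $u\,\Phi(\varphi'')$ for some $\varphi'':U'\to M\otimes R'$. The reduction of $\varphi''$ differs from $\varphi$ by a map factoring through a projective, hence through $P_M\otimes R$, where $P_M\to M$ is a projective cover. Since $P_M$ is injective, $\Hom(U',P_M\otimes R')$ is a sum of $R'$-duals of homogeneous components of $U'$, and so it surjects onto $\Hom(U,P_M\otimes R)$. Therefore $\varphi$ lifts to some $\varphi':U'\to M\otimes R'$.

Finally, $\psi'-u\,\Phi(\varphi')$ reduces to zero. So it is a morphism of complexes $\Phi U_0\to X\otimes\mathfrak a$, where $U_0=U\otimes_Rk$. By the equivalence over $k$, it equals $u\,\Phi(\varepsilon)+h\partial$ for some $\varepsilon\in\Hom(U_0,M)\otimes\mathfrak a$ and some homotopy $h$ with coefficients in $\mathfrak a$. The triple $(h,U',\varphi'+\varepsilon)$ is the required lift.
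\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}
Let $\wt Y\to\com(C)$ be the cover of Proposition~\ref{prop:complexes}, with open subset $Y^\circ$ and bundle $\cv$. By Proposition~\ref{prop:smooth} and Lemma~\ref{lem:covers}~c), the pullback of $\cv$ is a resolving cover of $\ch_{\wh B}(V,M)$. By section~\ref{ss:notation}, this proves a). Likewise, the pullback of $\wt Y$ is a resolving cover of $\rep_{\wh B}(V)$, which proves b).

For c), let $V$ be the underlying space of $M$. Choose $z\in Y^\circ$ above $\partial_M$, and let $Z$ be the component of the pullback of $\wt Y$ containing $(M,z)$. The quasi-isomorphisms form an open subset of $\cv$. Its image in $\wt Y$ is open, and it contains $z$ because $u\in\cv_z$. So the modules $U$ given by a dense open subset of $Z$ are stably isomorphic to $M$. For them, we have $U\oplus P\cong M\oplus P'$ with projective $P$ and $P'$ of the same dimension vector. The dimension vectors of the indecomposable projective $\wh B$-modules are linearly independent: in the lowest degree, a relation would contradict the invertibility of the Cartan matrix of $B$. Hence $P\cong P'$ and $U\cong M$. The image of $Z$ is therefore contained in the orbit closure of $M$. It is closed and $\GL(V)$-stable and contains $M$, so it equals the orbit closure. We conclude by Lemma~\ref{lem:covers}~a). \qed

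\section{An example in wild type}\label{s:example}

Let $Q$ have two vertices and $n\ge3$ arrows from $1$ to $2$. We take
\[
M=A\oplus DA=P_1\oplus P_2\oplus I_1\oplus I_2\quad\text{and}\quad d=\dimv A=(1,n+1).
\]
We have $M_1=k\oplus k\oplus k^n$ and $M_2=k^n\oplus k\oplus k$, and the arrow $\alpha$ acts by
\[
(s,a,x)\mapsto(se_\alpha,0,x_\alpha).
\]
A point of $\Gr_d(M)$ consists of a line $[s:a:x]$ in $M_1$ and a hyperplane in $M_2$, given by a linear form $[y:b:-t]$. We find
\[
\Gr_d(M)=\{\,tx=sy\,\}\subset\PP^{n+1}\times\PP^{n+1}.
\]
There are two irreducible components. The first is given by $s=t=0$ and is isomorphic to $\PP^n\times\PP^n$. The second has dimension $n+2$ and is the locus where the matrix
\[
\begin{pmatrix}s&x_1&\cdots&x_n\\ t&y_1&\cdots&y_n\end{pmatrix}
\]
has rank at most one. Near the point $\operatorname{rad}A\oplus\operatorname{soc}DA$, where the matrix vanishes, it is the cone over the Segre embedding of $\PP^1\times\PP^n$.

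At a point with $s=t=0$ and $x,y\ne0$, the submodule is $R_x\oplus P_2^n$ and the quotient is $R_y\oplus I_1^n$. Here $R_x$ is the regular representation of dimension vector $(1,1)$ with parameter $[x]\in\PP^{n-1}$. So both components contain infinitely many isomorphism classes of submodules and of quotients, and the results of \cite{CBS} and \cite{PS} do not apply.

The chart $a=b=1$ is exactly the scheme $\mor(V,V)$ for $V=(k,k)$, with $f=(s,t)$. The variety $\wt L$ is the blow-up of the $(s,t)$-plane at the origin. By (\ref{eq:E}), the variety $\ce$ of complete morphisms is the total space of $\mathcal O(-1)^{n+1}$ over $\PP^1$. It desingularizes the cone by replacing its vertex with a projective line. Finally, the projection $\ce\to\rep(V)$ to the target $y$ is not smooth at the point $[s:t]=[1:0]$ of this line. Thus the hypothesis in Proposition~\ref{prop:complete}~b) cannot be omitted.

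\end{document}
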